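# The exact stability diagram of Sakaguchi swarmalators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swarmalators are oscillators whose phases and positions act on each other. On a ring with phase frustration, only the most symmetric states have been analyzed, and only to linear order. The resulting diagrams have blank regions in which turbulent motion is observed. We treat all locked states of this model, static or rotating, and obtain sharp closed-form conditions for the existence of nonlinearly stable Synchronous, Phase Wave and Asynchronous states. For generic parameters and large populations, no other locked state is stable. The new regions cover the frustration plane up to their boundaries, so stable locked states exist even where turbulence was reported. We also prove that, wherever the uniform Asynchronous state is linearly stable, the order parameters decay to zero from every initial density of finite entropy.

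## I. Introduction

Many populations adjust their internal rhythms and their positions at the same time. Swarmalators were introduced to describe this interplay [1], and their restriction to a ring [2] is the standard setting for exact results. Lizárraga and de Aguiar [3] added frustration of Kuramoto–Sakaguchi type [4] to the ring model. They computed the spectra of the Synchronous state, the equally spaced Phase Waves and the uniform Asynchronous density. For couplings of opposite sign, the corresponding stability regions leave part of the frustration plane blank, and their simulations found noisy and turbulent motion there.

Phase Waves and Asynchronous states, however, form manifolds whose dimensions grow with the number of particles. The spectrum at one symmetric point does not decide whether such a manifold attracts.

The closest later work concerns the model without frustration. O'Keeffe [5] proved global synchronization for attractive couplings and found the spectrum along the Phase Wave manifold. He left open the spectrum and the global stability of the Asynchronous manifold, and conjectured that certain two-cluster states are always unstable. Linear stability in the continuum is treated in [6]. Djeudjo, O'Keeffe and Carletti [7] catalogued twisted and clustered equilibria, and supported global attraction numerically for couplings of opposite sign. For ordinary phase oscillators, the attractors are classified in [8], and the dependence of splay-state stability on the second moment is derived in [9].

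Here we determine the stability diagram of all locked states in the presence of frustration. The main step is a sharp instability criterion that holds on the entire Asynchronous manifold. Section II lists the locked states. Section III derives their stability conditions and a global attraction result. Section IV collects the conditions in Theorem 1 and compares them with [3], and Sec. V concludes. The longer proofs are in the appendices.

## II. The model

The equations of [3] are

$$
\begin{aligned}
\dot x_i&=\frac JN\sum_k\sin(x_k-x_i+\alpha)\cos(\theta_k-\theta_i+\beta),\\
\dot\theta_i&=\frac KN\sum_k\sin(\theta_k-\theta_i+\beta)\cos(x_k-x_i+\alpha).
\end{aligned}\tag{1}
$$

We set $\gamma^\pm=\alpha\pm\beta$ and

$$
c_\pm+\mathrm is_\pm=\operatorname{sgn}(J+K)\,e^{\mathrm i\gamma^\pm},\qquad
g=\frac{J-K}{J+K},\qquad \kappa=1-g^2 .
$$

The sign of $\kappa$ is that of $JK$. Throughout, we assume $JK(J+K)\,c_+c_-\ne0$ and $N\ge6$.

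The substitution $(J,K,\alpha)\to(-J,-K,\alpha+\pi)$ preserves Eqs. (1), as well as $c_\pm$, $s_\pm$, $g$ and $\sin^2\alpha$. After rescaling time we may therefore take $J+K=2$. Then

$$
\begin{gathered}
c_++c_-=2\cos\alpha\cos\beta,\qquad c_+c_-=\cos^2\beta-\sin^2\alpha,\\
M:=\max(\sin^2\alpha,\sin^2\beta)=\tfrac12\left(1-c_+c_-+|s_+s_-|\right).
\end{gathered}\tag{2}
$$

As in [2,3], let $\xi=x+\theta$ and $\eta=x-\theta$. Writing $\langle\cdot\rangle$ for the population average, the order parameters are $Z_+=\langle e^{\mathrm i\xi}\rangle$ and $Z_-=\langle e^{\mathrm i\eta}\rangle$, with $S_\pm=|Z_\pm|$. Equations (1) become

$$
\dot\xi_i=F_i^++gF_i^-,\qquad \dot\eta_i=gF_i^++F_i^- ,\tag{3}
$$

where the real numbers $F_i^\pm$ and $d_i^\pm$ are defined by

$$
d_i^++\mathrm iF_i^+=Z_+e^{\mathrm i(\gamma^+-\xi_i)},\qquad
d_i^-+\mathrm iF_i^-=Z_-e^{\mathrm i(\gamma^--\eta_i)} .
$$

The model has two parameter symmetries that we will use. One exchanges $(\xi,\gamma^+)$ with $(\eta,\gamma^-)$. The other exchanges $(x,J,\alpha)$ with $(\theta,K,\beta)$.

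### A. Locked states

A state is *locked* if all differences $x_i-x_k$ and $\theta_i-\theta_k$ are constant in time. Locked states are the equilibria of the flow modulo global rotations of $x$ and $\theta$, and we work in this quotient.

Since $\kappa\ne0$, locking means that $F_i^+$ and $F_i^-$ do not depend on $i$. A sinusoid takes each value at most twice. Hence each coordinate, $\xi$ or $\eta$, is of one of three kinds:

- *coherent*: all its values coincide;
- *balanced*: its order parameter vanishes;
- *split*: it takes exactly two values and its order parameter is nonzero.

A locked state is Synchronous if both coordinates are coherent, and Asynchronous if both are balanced. It is a Phase Wave if one is coherent and the other balanced. All remaining locked states have a split coordinate, and we call them Split states.

### B. Notion of stability

We call a locked state *unstable* if its Jacobian has an eigenvalue with positive real part. We call it *stable* if all nonzero eigenvalues have negative real part and it lies on a manifold of locked states whose dimension equals the algebraic multiplicity of the zero eigenvalue.

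Both notions have nonlinear consequences. A stable state is Lyapunov stable, and every nearby trajectory converges exponentially to a point of that manifold [10]. The initial conditions that converge to unstable states form a set of measure zero, even when those states are not isolated ([11], applied to the time-one map).

## III. Stability analyses

At any configuration, the Jacobian of Eqs. (3) is

$$
L=\begin{pmatrix}A_+&gA_-\\ gA_+&A_-\end{pmatrix},\qquad
(A_+)_{ik}=\frac1N\cos(\xi_k-\xi_i+\gamma^+)-\delta_{ik}d_i^+ ,\tag{4}
$$

with $A_-$ defined in the same way from $\eta$. Both $A_\pm$ annihilate constant vectors, so passing to the quotient removes two zero eigenvalues.

We also need the evolution of $m=(Z_+,Z_-)$, regarded as a vector in $\mathbb R^4$. Let $u_i^+=(-\sin\xi_i,\cos\xi_i)^T$ and $u_i^-=(-\sin\eta_i,\cos\eta_i)^T$, and let $R_\pm$ be the rotation by $\gamma^\pm$. Since $F_i^\pm=u_i^\pm\cdot R_\pm Z_\pm$, Eqs. (3) give the exact relation

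$$
\dot m=GDm,\qquad
G=\begin{pmatrix}P_+&gC\\ gC^T&P_-\end{pmatrix},\qquad
D=\begin{pmatrix}R_+&0\\0&R_-\end{pmatrix}.\tag{5}
$$

Here $P_\pm=\langle u^\pm u^{\pm T}\rangle$ has trace one and $C=\langle u^+u^{-T}\rangle$. For $g=\pm1$ the matrix $G$ is a Gram matrix, so by convexity

$$
G\succeq(1-|g|)\operatorname{diag}(P_+,P_-)\qquad\text{for }|g|<1.\tag{6}
$$

### A. Synchronous states

If $\xi$ is coherent, $A_+$ acts on the quotient as the scalar $-c_+$. Triangularizing $A_-$ shows that each of its $N-1$ eigenvalues $\nu$ contributes the two roots of

$$
\lambda^2+(c_+-\nu)\lambda-\kappa c_+\nu=0.\tag{7}
$$

In the Synchronous state every $\nu$ equals $-c_-$. This recovers the spectrum of [3], and the state is stable when

$$
\kappa c_+c_->0,\qquad c_++c_->0.\tag{8}
$$

It is unstable if either inequality is strictly reversed.

### B. Phase Wave states

Let $\xi$ be coherent and $\eta$ balanced, and set $q=|\langle e^{2\mathrm i\eta}\rangle|$. For even $N$, antipodal pairs realize every $q\in[0,1]$. For odd $N$, pairs together with one equilateral triple realize every $q\in[0,1-3/N]$.

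Now $(A_-)_{ik}=u_i^-\cdot R_-u_k^-/N$. On the quotient it has $N-3$ zero eigenvalues and the two eigenvalues of $P_-R_-$. The latter matrix has trace $c_-$ and determinant $(1-q^2)/4$, so, as in [9],

$$
\nu_{1,2}=\tfrac12\left(c_-\pm\sqrt{q^2-s_-^2}\right).\tag{9}
$$

Each $\nu=0$ gives $\lambda=0$ and $\lambda=-c_+$. All these waves are therefore unstable if $c_+<0$, and we assume $c_+>0$ from now on.

For $q<1$ the constraint $Z_-=0$ is regular and the waves form a manifold of dimension $N-3$. A wave is then stable precisely when the four roots associated with Eq. (9) have negative real part. These roots sum to $c_--2c_+$.

The roots of $\lambda^2+(a_1+\mathrm ib_1)\lambda+a_2+\mathrm ib_2$ satisfy

$$
\operatorname{Re}\lambda_1\operatorname{Re}\lambda_2\,|\lambda_1+\bar\lambda_2|^2=a_1^2a_2+a_1b_1b_2-b_2^2 .
$$

For Eq. (7) with $q\le|s_-|$, the right side equals $\kappa c_+E(q)/8$, where

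$$
E(q)=(s_-^2-q^2)(2g^2c_+-c_-)-c_-(2c_+-c_-)^2 .\tag{10}
$$

In this range, the wave is thus stable if $\kappa E(q)>0$ and $c_-<2c_+$, and unstable if $\kappa E(q)<0$. For $q\ge|s_-|$, one $\nu$ is real with the sign of $c_-$, so Eq. (7) has a positive root whenever $\kappa c_->0$.

**Case $\kappa<0$.** If $c_-<0$, then $E(q)>0$ for $q\le|s_-|$, and also $\kappa c_->0$. Every wave is therefore unstable. The same holds if $c_->2c_+$, by the sum of the roots. If instead

$$
0<c_-<2c_+,\tag{11}
$$

then $E(|s_-|)<0$, and the wave with $q=|s_-|<1$ is stable.

**Case $\kappa>0$.** Suppose $E(0)>0$. Then $c_-<2g^2c_+<2c_+$, so the wave with $q=0$ is stable. Suppose instead $E(0)<0$. Then $c_->0$, so all waves with $q\ge|s_-|$ are unstable. So are those with $q<|s_-|$, because $E$ is affine in $q^2$ and $E(|s_-|)\le0$. Expanding $E(0)$, the sharp condition is

$$
c_+>0,\qquad 2g^2c_+s_-^2>c_-\left[1+4c_+(c_+-c_-)\right].\tag{12}
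$$

### C. Asynchronous states

At $m=0$, the Jacobian factors as $L=UV$. Here $V$ maps displacements to $\delta m$, the map $U$ sends $\delta m$ to velocities, and $VU=GD$. The nonzero spectrum of any Asynchronous state is therefore that of the $4\times4$ matrix $GD$.

If $G$ is invertible, so are $P_\pm$. The constraint $m=0$ is then regular and defines a manifold of dimension $2N-6$ in the quotient. Hence a state is stable whenever all four eigenvalues of $GD$ have negative real part.

We claim that the sharp condition for this family is

$$
c_++c_-<0,\qquad c_+c_-+g^2M>0.\tag{13}
$$

Since $\operatorname{tr}GD=c_++c_-$, strictly reversing the first inequality makes every Asynchronous state unstable. Appendix A proves the same for the second.

For sufficiency, divide the particles into two groups of sizes $\lfloor N/2\rfloor$ and $\lceil N/2\rceil$. In each group, take equally spaced positions and one common phase. Then $Z_\pm$ and the averages of $e^{2\mathrm i\xi}$, $e^{2\mathrm i\eta}$ and $e^{\mathrm i(\xi+\eta)}$ vanish. The remaining second moment is $p=\langle e^{2\mathrm i\theta}\rangle$. It can be given any value in $[0,1]$ for even $N$, and any value in $[1/N,1]$ for odd $N$. The linearization of Eq. (5) reads

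$$
2\dot Z_\pm=e^{\mathrm i\gamma^\pm}Z_\pm+gp\,e^{\mathrm i\gamma^\mp}Z_\mp ,
$$

with eigenvalues

$$
\lambda=\tfrac12e^{\mathrm i\alpha}\left(\cos\beta\pm\sqrt{g^2p^2-\sin^2\beta}\right)
$$

and their conjugates.

Assume $\cos\alpha\cos\beta<0$. If the square root is real, both real parts are negative exactly when $g^2p^2<1$. If it is imaginary, the condition is $\cos^2\alpha\cos^2\beta>\sin^2\alpha\,(\sin^2\beta-g^2p^2)$. Each of these conditions holds automatically in the other case. The state is therefore stable when

$$
c_++c_-<0,\qquad g^2p^2<1,\qquad c_+c_-+g^2p^2\sin^2\alpha>0.\tag{14}
$$

Exchanging $x$ and $\theta$ gives two spatial clusters with equally spaced phases. These obey Eq. (14) with $p=|\langle e^{2\mathrm ix}\rangle|$ and with $\sin^2\beta$ in place of $\sin^2\alpha$.

If $|g|<1$ and Eq. (13) holds, one of the two constructions is stable with $p=1$. If $|g|>1$, choose $g^2p^2$ slightly below one. Since $c_+c_-+\sin^2\alpha=\cos^2\beta$, Eq. (14) then holds whenever $c_++c_-<0$. In this case the second inequality of Eq. (13) follows from the first. This proves the claim.

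When both $c_\pm$ are negative, we can also say which states have all four eigenvalues in the left half-plane. For invertible $G$,

$$
G^{-1}(GD)+(GD)^TG^{-1}=D+D^T\prec0 .
$$

By Lyapunov's theorem, they are exactly the states with $G\succ0$.

### D. Split states

Appendix B shows that, if $c_++c_-\ne0$ and $N$ is large, no Split state is stable. For almost every $(\alpha,\beta)$, they are then all unstable. Some restriction on $N$ is necessary, since the appendix also exhibits a stable Split state with $N=6$.

### E. Global attraction

The uniform Asynchronous density is linearly stable when $c_+<0$ and $c_-<0$ [3]. In that whole region, Appendix C proves the following.

1. For every $N$ and almost every initial condition,
$$
\limsup_{T\to\infty}\frac1T\int_0^T\left(|c_+|S_+^2+|c_-|S_-^2\right)dt\le\frac{|c_+|+|c_-|}{N}.\tag{15}
$$
2. In the continuum limit, $S_\pm(t)\to0$ for every initial density $\rho_0$ with $\int\rho_0\ln\rho_0<\infty$.
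3. If also $JK>0$, this decay is exponential and every particle converges to a fixed position and phase. The same holds for $N$ particles drawn independently from $\rho_0$, with probability tending to one as $N\to\infty$.

At zero frustration these statements apply to $J+K<0$. The first two include couplings of opposite sign, for which the gradient structure used in [5,7] is lost.

## IV. Stability diagrams

The results of Secs. III A–D combine as follows.

**Theorem 1.** *Let $JK(J+K)\,c_+c_-\neq0$, and consider these conditions.*

| Family | $JK>0$ | $JK<0$ |
|---|---|---|
| Synchronous | $c_+>0,\ c_->0$ | $c_+c_-<0,\ c_++c_->0$ |
| Phase Wave, $\xi$ coherent | $c_+>0,\ 2g^2c_+s_-^2>c_-[1+4c_+(c_+-c_-)]$ | $0<c_-<2c_+$ |
| Phase Wave, $\eta$ coherent | $c_->0,\ 2g^2c_-s_+^2>c_+[1+4c_-(c_--c_+)]$ | $0<c_+<2c_-$ |
| Asynchronous | $c_++c_-<0,\ c_+c_-+g^2M>0$ | $c_++c_-<0$ |

*(i) If the inequalities of an entry hold, the family contains a stable state for every even $N\ge6$ and every sufficiently large odd $N$.*

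*(ii) If one of them is strictly reversed, every member of the family is unstable, for every $N\ge6$.*

*(iii) If $c_++c_-\ne0$ and $N\ge N_0(J,K,\alpha,\beta)$, no other locked state is stable. For almost every $(\alpha,\beta)$, all other locked states are then unstable.*

The entries of each column cover all frustrations with $c_+c_-(c_++c_-)\ne0$. The diagram therefore has **no blank regions**. At all such parameters, with $N$ as in (i), an open set of initial conditions converges exponentially to locked states. Conversely, for almost every $(\alpha,\beta)$ and large $N$, the trajectories that converge to a family not allowed by the table form a null set.

For $JK<0$, the diagram depends on the couplings only through the sign of $J+K$. Asynchronous states occupy half of the frustration plane, twice the area found in [3]. Synchronous states and Phase Waves occupy one quarter each, and the three kinds do not overlap. The coupling-dependent stripes and circles of [3] correspond to the additional condition $E(0)<0$, which comes from requiring equal spacing.

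For $JK>0$, the theorem shows that the Phase Wave regions of [3] cannot be enlarged. The Asynchronous region, however, extends beyond the square $c_\pm<0$ whenever $J\ne K$. This produces a bistability between Asynchronous states and Phase Waves that is absent from [3].

As an example, take $J=1$, $K=-0.2$ and $N=500$, so that $g=3/2$. Reference [3] reports the Turbulent state at $(\gamma^+,\gamma^-)=(3,-0.5)$ and the Noisy Active Phase Wave at $(1.9,-1.4)$. Consider two equal spatial clusters with equally spaced phases and $p=0.65$, for which $g^2p^2\approx0.951$. The terms of the exchanged Eq. (14) are:

| $(\gamma^+,\gamma^-)$ | $c_++c_-$ | $c_+c_-$ | $g^2p^2\sin^2\beta$ |
|---|---|---|---|
| $(3,-0.5)$ | $-0.112$ | $-0.869$ | $0.920$ |
| $(1.9,-1.4)$ | $-0.153$ | $-0.055$ | $0.945$ |

This single static configuration is thus nonlinearly stable at both points.

## V. Conclusions

We have found sharp conditions for each family of locked states of the frustrated ring model to contain nonlinearly stable members. Nonuniform Phase Waves and Asynchronous states fill the gaps left by the symmetric ones. The irregular motion observed in those gaps therefore coexists with stable locked states.

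The theorem does not cover the boundary curves or the degenerate couplings $JK(J+K)=0$, and its threshold $N_0$ depends on the parameters. Outside the region of Sec. III E, it gives no estimate of basin sizes. Whether the turbulent motion is an attractor, or a long transient ending in one of the states found here, remains open.

## Appendix A: Instability of the Asynchronous manifold

Suppose $c_+c_-+g^2M<0$. Equation (2) gives $c_+c_-+M\ge0$, so $|g|<1$. By symmetry we may take $c_+>0>c_-$. Fix any Asynchronous configuration.

**No nonzero imaginary eigenvalue.** We use a sector estimate, in the spirit of the small-gain and small-phase arguments of control theory. For complex vectors write $(a,b)=\langle\bar ab\rangle$. Equation (4) with $d_i^+=0$ gives

$$
(y,A_+y)=\tfrac12e^{\mathrm i\gamma^+}|\langle e^{\mathrm i\xi}y\rangle|^2+\tfrac12e^{-\mathrm i\gamma^+}|\langle e^{-\mathrm i\xi}y\rangle|^2 ,
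$$

and similarly for $A_-$. With $t_\pm=|s_\pm/c_\pm|$, it follows that

$$
|\operatorname{Im}(y,A_\pm y)|\le\pm t_\pm\operatorname{Re}(y,A_\pm y).\tag{A1}
$$

Suppose $L$ has an eigenvector with components $y,z$ and eigenvalue $\mathrm i\omega$, where $\omega>0$. Put $a=A_+y$ and $b=A_-z$, so that

$$
\mathrm i\omega y=a+gb,\qquad \mathrm i\omega z=ga+b .
$$

Write $g\,(a,b)=-X+\mathrm iY$. Inner products with $a$ and $b$ give

$$
\mathrm i\omega\,(a,y)=\|a\|^2-X+\mathrm iY,\qquad
\mathrm i\omega\,(b,z)=\|b\|^2-X-\mathrm iY .
$$

By Eq. (A1), $Y\ge0$ and

$$
\|a\|^2\le X+t_+Y,\qquad \|b\|^2\le X+t_-Y .
$$

If $X=Y=0$, then $a=b=0$ and the eigenvector vanishes. Hence $X^2+Y^2>0$. The Cauchy–Schwarz inequality gives

$$
X^2+Y^2\le g^2(X+t_+Y)(X+t_-Y).
$$

The quadratic form $(X+t_+Y)(X+t_-Y)$ has largest eigenvalue

$$
\tfrac12\left(1+t_+t_-+\sqrt{(1+t_+^2)(1+t_-^2)}\right)=\frac{M}{|c_+c_-|},
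$$

by Eq. (2). Thus $|c_+c_-|\le g^2M$, contrary to our hypothesis. The same argument applies when $g$ is replaced by $\tau g$ with $0\le\tau\le1$.

**Continuation in $\tau$.** Let $\mathcal V=\operatorname{ran}P_+\oplus\operatorname{ran}P_-$, with orthogonal projection $\Pi$. A vector in $\ker P_\pm$ is orthogonal to every $u_i^\pm$, so $G$ vanishes on $\mathcal V^\perp$. By Eq. (6), $G$ is positive definite on $\mathcal V$. The nonzero eigenvalues of $GD$ are therefore those of $G\Pi D|_{\mathcal V}$.

The map $\Pi D|_{\mathcal V}$ is block diagonal, and its blocks have symmetric parts $c_\pm I$, so it is invertible. Consequently $G\Pi D|_{\mathcal V}$ has no eigenvalue on the imaginary axis, including zero, for any $\tau\in[0,1]$.

At $\tau=0$ this matrix is block diagonal and its first block has trace $c_+>0$. It thus has an eigenvalue with positive real part. By continuity it still has one at $\tau=1$. ∎

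## Appendix B: Eigenvalues for Split states

By symmetry, let $\xi$ be split, with cluster sizes $n_1\ge n_2\ge1$, and put $h=(n_1-n_2)/N$. The two clusters have the same $F_i^+$, so $d_i^+$ takes opposite nonzero values on them. Call its value on the first cluster $d^+$.

Averaging gives $hd^+=c_+S_+^2$ and $F_i^+=s_+S_+^2$. In particular $h>0$. Together with $(d^+)^2+(F_i^+)^2=S_+^2$, this yields

$$
d^+=\frac{hc_+}{c_+^2+h^2s_+^2}.\tag{B1}
$$

The analogous formula gives $d^-$ if $\eta$ is split, and also, with $h=1$, if $\eta$ is coherent. If $\eta$ is balanced, $d^-=0$.

### 1. Single-particle blocks

Write $L=L_0+L_1$, where $L_0$ acts on particle $i$ through the block

$$
-\begin{pmatrix}d_i^+&gd_i^-\\ gd_i^+&d_i^-\end{pmatrix}.
$$

This block has trace $-(d_i^++d_i^-)$ and determinant $\kappa d_i^+d_i^-$, and at most four different blocks occur. The remainder $L_1$ has rank at most four and entries of size $O(1/N)$. Such blocks were used at zero frustration in [7]. We need two facts, the second of which handles very small clusters.

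*(a) If five particles share a block, its eigenvalues are eigenvalues of $L$.* The corresponding eigenspace of $L_0$ has dimension at least five, so it meets $\ker L_1$ nontrivially.

*(b) Every eigenvalue $\lambda$ of every block lies within $o(1)$ of the spectrum of $L$ as $N\to\infty$, uniformly over Split states.*

To prove (b), take a monic polynomial $f$ of degree eight with $f(L_0)=0$. The range of $f(L)$ lies in $\sum_{l=0}^7L_0^l\operatorname{ran}L_1$, so it is an $L$-invariant subspace of dimension at most 32. The minimal polynomial $\mu$ of $L$ therefore has degree at most 40. Its coefficients are bounded because $\|L\|=O(1)$.

Let $v$ be a Euclidean unit eigenvector of the block, supported on one particle. Then $\|(L-\lambda)v\|=\|L_1v\|=O(N^{-1/2})$. Since $\mu(L)v=0$, we get $|\mu(\lambda)|=O(N^{-1/2})$. Some root of $\mu$ thus lies within $O(N^{-1/80})$ of $\lambda$.

### 2. Large populations

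If $d^-=0$, the two possible blocks have eigenvalues $0$ and $\mp d^+$. If $d^-\ne0$, two of the four sign choices $(\pm d^+,\pm d^-)$ have negative determinant. The other two have positive determinant and opposite traces.

Suppose first that these traces vanish, which requires $|d^+|=|d^-|$. Every block then has a nonzero eigenvalue with nonnegative real part. For $N\ge17$, some block is shared by five particles, so by (a) the state is not stable. By Eq. (B1), and because $h$ is rational, this case confines $(\alpha,\beta)$ to countably many zero sets of nonzero analytic functions. Their union has measure zero.

In every other case, only one of the possible blocks has no eigenvalue with positive real part. Suppose there were a sequence of such states, with $N\to\infty$, none of them unstable. By (a), all but at most twelve particles share that block. Equation (B1) then gives $d^+\to c_+$ and, along a subsequence, either $d^-=0$ or $d^-\to c_-$.

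- If $d^-=0$, the common block requires $c_+>0$. The block of a particle in the small $\xi$ cluster then has an eigenvalue tending to $c_+$.
- If $d^-\to c_-$, the common block requires $\kappa c_+c_->0$ and $c_++c_->0$, where we use $c_++c_-\neq0$. A particle in the small $\xi$ cluster has $(d_i^+,d_i^-)\to(-c_+,\pm c_-)$ along a subsequence. Its limiting block has negative determinant or positive trace.

In both cases, (b) gives an eigenvalue of $L$ with positive real part for large $N$. This contradiction proves Theorem 1(iii). ∎

### 3. A stable example with six particles

A two-cluster coordinate with separation $\Delta$ is locked when $hs_\pm\sin(\Delta/2)+c_\pm\cos(\Delta/2)=0$. Separate the same single particle from the others in both coordinates.

On zero-sum vectors supported in the large cluster, $A_\pm=-d^\pm$. The cluster-constant vectors give one more common eigenvector on the quotient. Its eigenvalue is $c_\pm$, because $\operatorname{tr}A_\pm=c_\pm-Nhd^\pm$. The state is therefore stable if

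$$
\kappa c_+c_->0,\qquad c_++c_-<0<d^++d^- .
$$

Take $N=6$, $\kappa<0$, $c_+=9/10$ and $c_-=-1$. Equation (B1) gives $d^+=108/161$ and $d^-=-2/3$, so all these conditions hold.

### 4. Zero frustration

O'Keeffe [5] conjectured that, for $\alpha=\beta=0$, states with one coordinate split and the other balanced are always unstable. Under our standing assumptions this holds for every $N\ge6$. Let $\xi$ be the split coordinate.

If $c_\pm=-1$, then $d^+<0$. Since $n_1\ge4$, there is a real zero-sum vector $v\ne0$, supported in the large cluster, with $\langle e^{\mathrm i\eta}v\rangle=0$. The vector with components $v,gv$ has eigenvalue $-d^+>0$.

If $c_\pm=1$, then $A_+$ is symmetric and $A_-\succeq0$. The quadratic form of $A_+$ is positive on the indicator of the small cluster. Let $\lambda_*>0$ be its largest eigenvalue, with eigenvector $v$. If $g=0$ or $A_-v=0$, then $\lambda_*$ is an eigenvalue of $L$. Otherwise, for $\lambda>\lambda_*$, a Schur complement gives

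$$
\frac{\det(\lambda-L)}{\det(\lambda-A_+)}=\det\left(\lambda-A_-^{1/2}\left[I+g^2A_+(\lambda-A_+)^{-1}\right]A_-^{1/2}\right).
$$

The symmetric matrix on the right is positive definite for large $\lambda$. Its quadratic form at $A_-^{1/2}v$ tends to $-\infty$ as $\lambda\downarrow\lambda_*$. It is therefore singular at some $\lambda>\lambda_*$. ∎

## Appendix C: Volume and entropy estimates

Assume $c_\pm<0$, and let $c=\min(|c_+|,|c_-|)$.

**Statement 1.** By Eq. (4),

$$
\operatorname{tr}L=N\left(|c_+|S_+^2+|c_-|S_-^2\right)-|c_+|-|c_-| .
$$

The Jacobian determinant of the flow, $\mathcal D_T=\exp\int_0^T\operatorname{tr}L\,dt$, has mean one over the torus. Hence the set $\{\mathcal D_n>n^2\}$ has normalized measure at most $n^{-2}$. By the Borel–Cantelli lemma, $\limsup n^{-1}\ln\mathcal D_n\le0$ almost everywhere. Since $\operatorname{tr}L$ is bounded, Eq. (15) follows.

**Statement 2.** In the continuum, $\rho_t$ is transported by the smooth field (3), with averages taken over $\rho_t$, and Eq. (5) still holds. Normalize the area of the torus to one, so that $H=\int\rho\ln\rho\ge0$. The field has divergence $-d^+-d^-$, with $d^\pm$ now the functions of position defined below Eq. (3). Changing variables along the flow gives

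$$
H(t)=H(0)-\int_0^t\left(|c_+|S_+^2+|c_-|S_-^2\right)dt'.\tag{C1}
$$

This is the analogue of a known identity for the Kuramoto model (see, e.g., [12]). The cross-coupling $g$ does not enter it. It shows that $|m|^2$ is integrable in time. Its derivative is bounded by Eq. (5), so $m\to0$.

**Statement 3.** Suppose $P_+$ has an eigenvalue below $\epsilon$. Then $\langle\sin^2(\xi-\xi_0)\rangle<\epsilon$ for some $\xi_0$. At least half the mass lies in the set $\{\sin^2(\xi-\xi_0)\le2\epsilon\}$, which has area $a=O(\sqrt\epsilon)$. Jensen's inequality gives $H\ge\frac12\ln(1/a)-\ln2$.

Since $H(t)\le H(0)$, the eigenvalues of $P_+$, and likewise those of $P_-$, stay bounded away from zero. For $JK>0$, Eq. (6) then gives $G(t)\succeq3\delta I$ for some $\delta>0$ and all $t$.

The next estimate holds both in the continuum and at finite $N$. Velocities are $O(|m|)$, so $\|\dot G\|\le B|m|$ with $B$ independent of $N$. Also $\|G\|\le\operatorname{tr}G=2$. Suppose $G(t_0)\succeq2\delta I$ and $|m(t_0)|\le\varepsilon$, and put $W=m^TG^{-1}m$. As long as $G\succeq\delta I$ and $|m|\le c\delta^2/B$,

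$$
\dot W=2m^TDm-m^TG^{-1}\dot GG^{-1}m\le-c|m|^2\le-c\delta W .
$$

It follows that

$$
|m(t)|\le\varepsilon\delta^{-1/2}e^{-c\delta(t-t_0)/2},\qquad
\|G(t)-G(t_0)\|\le\frac{2B\varepsilon}{c\,\delta^{3/2}} .
$$

For $\varepsilon$ small enough, depending only on $c$, $\delta$ and $B$, both provisional bounds therefore persist for all $t\ge t_0$. Then $m$ and all velocities decay exponentially, and every particle converges.

By Statement 2, the continuum solution has $|m(t_0)|\le\varepsilon/2$ at some finite time $t_0$, so the estimate applies to it. For Lipschitz mean-field interactions, weak convergence of the initial empirical measures implies weak convergence at every fixed time [13]. An independent sample from $\rho_0$ thus satisfies $G(t_0)\succeq2\delta I$ and $|m(t_0)|\le\varepsilon$ with probability tending to one. ∎
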